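\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\CX}{\mathrm{C}(X)}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Meas}{\mathcal M_1(X,\Gamma)}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\ocap}{ocap}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Comparison radius, mean dimension, and general position]{Comparison radius and mean topological dimension: general position and compression to Rokhlin towers}
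\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a discrete amenable group $\Gamma$ act freely and minimally on a compact Hausdorff space $X$. A theorem of Niu bounds the comparison radius of $\mathrm{C}(X)\rtimes\Gamma$ by half of the mean dimension, provided that the action has the uniform Rokhlin property and Cuntz comparison of open sets.

A short self-contained proof of this theorem is given. It uses no tracial approximation, quasitraces, or vector bundles, and for infinite $\Gamma$ it needs neither freeness nor minimality. The two tools are a constant matrix in general position and an exact formula for compression to Rokhlin towers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\Gamma)$ be an action of a discrete amenable group on a compact Hausdorff space. Its mean dimension $\mdim(X,\Gamma)$, due to Gromov (\cite{Gromov}) and to Lindenstrauss and Weiss (\cite{LW}), counts the real parameters, per group element, that are needed to describe a long piece of an orbit.

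The corresponding invariant of a unital C*-algebra $A$ is the comparison radius $\rc(A)$ of Toms (\cite{Toms-RC}). It records how large a gap between the ranks of two positive elements forces one to be Cuntz sub-equivalent to the other. For matrix-valued functions on a space of dimension $d$, a gap of $\frac d2$ is enough (\cite{Toms-Comp}). The Phillips--Toms conjecture predicts that $\rc(\CX\rtimes\Gamma)=\frac12\mdim(X,\Gamma)$ for all free minimal actions.

For minimal homeomorphisms, the comparison radius was shown to vanish in \cite{TW} when $X$ is finite dimensional, and in \cite{EN-MD0} when the mean dimension is zero. Niu (\cite{Niu}) then obtained the conjectured upper bound for all free minimal actions with the following two properties:
\begin{itemize}
\item {\em Uniform Rokhlin Property (URP)}. Up to a set of small orbit capacity, $X$ is a disjoint union of towers whose shapes are F{\o}lner sets (Definition \ref{defn-URP}).
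\item {\em Cuntz comparison of open sets (COS)}. If one open set is much smaller than another in every invariant measure, then it is Cuntz sub-equivalent to a fixed number of copies of the other (Definition \ref{defn-COS}).
\end{itemize}
The reverse inequality has recently been obtained in \cite{OAI} for $\Gamma=\Int$, and in \cite{EN-26} under the (URP). Here a short proof is given of the upper bound, Theorem 4.8 of \cite{Niu}:

\begin{thmA}[Theorem \ref{main-thm}]
If a free minimal system $(X,\Gamma)$ has the (URP) and (COS), then
\begin{equation}\label{main-ineq}
\rc(\CX\rtimes\Gamma)\leq\frac12\mdim(X,\Gamma).
\end{equation}
When $\Gamma$ is infinite, freeness and minimality can be omitted.
\end{thmA}

The proof in \cite{Niu} has four components. The crossed product is tracially approximated by homogeneous subalgebras, by means of an approximately central cut-off function. The inequality between ranks is converted into a Cuntz sub-equivalence between multiples, using \cite{Rordam} and Haagerup's theorem on quasitraces (\cite{Haagerup}), and this relation is then cut down to a subalgebra. The comparison theorem of Toms (\cite{Toms-Comp}) is applied there. Finally, the error is absorbed by a piece of the larger element, which is set aside in advance with the help of simplicity and freeness.

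This method was adapted to uniform Roe algebras in \cite{ELNZ}. Elliott, Li, Niu, and Wang (\cite{ELNW}) extended the theorem to minimal actions on noncommutative algebras. As explained in their introduction, they first compare matrices over the coefficient algebra along F{\o}lner sets, and then pass to the crossed product by weak tracial approximation. The proof below also begins with a comparison along F{\o}lner sets. Its brevity comes from three observations, which replace the four components above.
\begin{enumerate}
\item For the piecewise linear matrix functions that mean dimension provides, comparison comes from a single generic \emph{constant} matrix (Lemma \ref{generic}). The required ranks are bounded below by traces, so no Cuntz relation has to be transported to the towers (Proposition \ref{local}).
\item The compression of a finitely supported element to the interiors of the towers is \emph{exactly} a direct sum of matrix functions (see \eqref{exact}). No subalgebra is constructed, and no commutator is estimated.
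\item The part of $X$ missed by the towers can be absorbed by a few levels of \emph{the same towers} (see \eqref{leftover}). So nothing has to be set aside in advance, and simplicity plays no role.
\end{enumerate}
Sections \ref{sec-local} and \ref{sec-towers} contain the entire argument. They rely only on the standard facts of Section \ref{sec-prelim}.

\begin{rem}
Several ideas are taken from earlier work. Mean dimension enters through a partition of unity of small order, as in \cite{Niu-AH}, \cite{EN-MD0}, and \cite{Niu}. Proposition \ref{local} plays the role of the bound on the orbit radius of comparison in \cite{ELNW}. The statement of Lemma \ref{generic} is a special case of the theorem of Toms; the direct proof given here is a parameter count of the classical kind used for Whitney's embedding theorem. The estimate \eqref{split} is a variant of a lemma of Phillips (Section 1 of \cite{Phillips}). Moving the leftover set into a small proportion of the levels is the idea behind Kerr's definition of almost finiteness (\cite{Kerr}; see also \cite{KS} and \cite{Naryshkin}).
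\end{rem}

\section{Notation and preliminaries}\label{sec-prelim}

\subsection{Topological dynamical systems}

Throughout, $\Gamma$ is a (countable) discrete amenable group acting from the right on a non-empty compact Hausdorff space $X$. The invariant Radon probability measures form a non-empty weak* compact set $\Meas$.

\begin{defn}
Let $K\subseteq\Gamma$ be finite and non-empty, and let $\eps>0$. A finite set $F\subseteq\Gamma$ is $(K,\eps)$-invariant if $\abs{FK\Delta F}<\eps\abs{F}$. A statement holds for all \emph{sufficiently invariant} $F$ if, for some $(K,\eps)$, it holds for all $(K,\eps)$-invariant $F$. Put $\mathrm{int}_K(F)=\{\gamma\in F:\gamma K\subseteq F\}$.
\end{defn}

\begin{defn}[see \cite{LW}]
A finite open cover has order at most $d$ if no point lies in more than $d+1$ of its members. For a finite open cover $\mathcal U$ of $X$, let $D(\mathcal U)$ be the least order of a finite open cover refining $\mathcal U$, and put $\mathcal U_F=\bigvee_{\gamma\in F}\mathcal U\gamma^{-1}$. The mean dimension, and the orbit capacity of a set $E\subseteq X$, are
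$$\mdim(X,\Gamma)=\sup_{\mathcal U}\lim_F\frac{D(\mathcal U_F)}{\abs F}\quad\text{and}\quad\ocap(E)=\lim_F\frac1{\abs F}\sup_{x\in X}\sum_{\gamma\in F}\chi_E(x\gamma),$$
where the limits are taken as $F$ becomes more and more invariant.
\end{defn}

\begin{rem}\label{dyn-facts}
The following elementary facts will be needed.
\begin{enumerate}
\item One has $\mu(E)\leq\ocap(E)$ for each Borel set $E$ and each $\mu\in\Meas$. To see this, integrate the sum in the definition.
\item If $f\in\CX$ is real and $\int f\,\mathrm d\mu>t$ for all $\mu\in\Meas$, then $\sum_{\gamma\in F}f(x\gamma)>t\abs F$ for all sufficiently invariant $F$ and all $x\in X$. Otherwise, a cluster point of the offending measures $\abs F^{-1}\sum_{\gamma\in F}\delta_{x\gamma}$ would be an invariant measure with $\int f\,\mathrm d\mu\leq t$.
\item As $F$ becomes more and more invariant, $\abs{\mathrm{int}_K(F)}/\abs F\to1$, since $\abs{F\setminus\mathrm{int}_K(F)}\leq\abs K\abs{FK\setminus F}$. Hence $\mathrm{int}_K(F)$ also becomes more and more invariant. If $\Gamma$ is infinite, then $\abs F\to\infty$ as well, since $\abs K\leq\abs{FK}$ for every $K$.
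\end{enumerate}
\end{rem}

\begin{defn}[Definition 3.1 of \cite{Niu}]\label{defn-URP}
The system has the (URP) if, for each $(K,\eps)$, one can find finitely many closed sets $B_s\subseteq X$ and $(K,\eps)$-invariant sets $\Gamma_s\subseteq\Gamma$ for which the levels $B_s\gamma$, $\gamma\in\Gamma_s$, are disjoint for distinct pairs $(s,\gamma)$, and $\ocap(X\setminus\bigsqcup_sB_s\Gamma_s)<\eps$. The pairs $(B_s,\Gamma_s)$ are called towers.
\end{defn}

\subsection{Crossed product C*-algebras}

Write $A=\CX\rtimes\Gamma$, with canonical unitaries $u_\gamma$ satisfying $u_\gamma fu_\gamma^*=f(\cdot\,\gamma)$. Elements of $A$ act on $\Mat_n(A)$ diagonally, and the canonical conditional expectation $\mathbb E:A\to\CX$ is applied to matrices entrywise. Each $\mu\in\Meas$ gives a tracial state of $A$, whose extension to $\Mat_n(A)$ is
$$\tau_\mu(c)=\int\Tr\mathbb E(c)\,\mathrm d\mu,$$
where $\Tr$ is the unnormalized trace. This is a continuous function of $\mu$.

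An element $c\in\Mat_n(A)$ is \emph{supported in} a finite set $K\subseteq\Gamma$ if $c=\sum_{\kappa\in K}c_\kappa u_\kappa$ with $c_\kappa\in\Mat_n(\CX)$; one then puts $c_\kappa=0$ for $\kappa\notin K$. The finitely supported elements form a dense *-subalgebra.

\begin{defn}
For $c\in\Mat_n(A)$ and a finite set $F\subseteq\Gamma$, define
$$c_F=\big(\mathbb E(u_\gamma cu_{\gamma'}^*)\big)_{\gamma,\gamma'\in F}\in\Mat_{n\abs F}(\CX).$$
\end{defn}

The map $c\mapsto c_F$ is unital, and it is positive because $\mathbb E$ is completely positive. For finitely supported $c$, one has
\begin{equation}\label{entries}
c_F(x)=\big(c_{\gamma^{-1}\gamma'}(x\gamma)\big)_{\gamma,\gamma'\in F}\quad\text{and}\quad\Tr c_F(x)=\sum_{\gamma\in F}\Tr c_e(x\gamma).
\end{equation}

\subsection{Comparison of positive elements}

For positive matrices $a,b$ over a unital C*-algebra, $a\precsim b$ means that $v_i^*bv_i\to a$ for some (rectangular) matrices $v_i$. This relation is transitive and is preserved by direct sums. The positive and negative parts of a self-adjoint element are denoted by $h_+$ and $h_-$, so that $h=h_+-h_-$.

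\begin{lem}\label{Cuntz}
Let $a,b$ be positive, $h,h'$ self-adjoint, and $v$ arbitrary matrices of compatible sizes over a unital C*-algebra.
\begin{enumerate}
\item If $(a-\eps)_+\precsim b$ for all $\eps>0$, then $a\precsim b$.
\item $a+b\precsim a\oplus b$.
\item $f(a)\precsim g(a)$ for continuous functions $f,g\geq0$ with $\{f>0\}\subseteq\{g>0\}$.
\item If $h\leq v^*h'v$, then $h_+\precsim h'_+$.
\item $(vv^*-1)_+\precsim(v^*v-1)_+$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1)--(3), and for the fact that $a\leq b$ implies $a\precsim b$, see Section 2 of \cite{Rordam} and Section 2 of \cite{KR}. Then (4) follows from $h_+^3=h_+hh_+\leq(vh_+)^*h'_+(vh_+)$, and (5) follows from $(vv^*-1)_+\leq vv^*(vv^*-1)_+=v(v^*v-1)_+v^*$.
\end{proof}

\begin{defn}[\cite{Toms-RC}]
For a tracial state $\tau$ of $A$ and $a\in\Mat_n(A)^+$, put $\mathrm d_\tau(a)=\lim_j(\tau\otimes\Tr)(a^{1/j})$. The comparison radius $\rc(A)$ is the infimum of those $t>0$ for which $a\precsim b$ holds whenever $a,b$ are positive matrices over $A$ with $\mathrm d_\tau(a)+t<\mathrm d_\tau(b)$ for every $\tau$. Write $\mathrm d_\mu$ for $\mathrm d_{\tau_\mu}$.
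\end{defn}

\begin{defn}[Definition 4.1 of \cite{Niu}]\label{defn-COS}
The system has the (COS) if there are $\lambda\in(0,1]$ and $m\in\mathbb N$ such that $f\precsim g\otimes1_m$ over $A$ whenever $f,g\in\CX^+$ satisfy
$$\mu(\{f>0\})<\lambda\mu(\{g>0\}),\quad\mu\in\Meas.$$
\end{defn}

There is nothing to prove if the mean dimension is infinite. So, from now on, assume
$$r:=\frac12\mdim(X,\Gamma)<\infty.$$

\section{General position and comparison along F{\o}lner sets}\label{sec-local}

Everything in this section takes place in matrix algebras over $\CX$, and neither the (URP) nor the (COS) is assumed. The factor $\frac12$ of the theorem arises in the first lemma, where one complex dimension is traded for two real ones.

\begin{lem}\label{generic}
Let $G,H\in\Mat_N(\CX)$ be self-adjoint. Suppose that, in the space of pairs of Hermitian matrices, the values $(G(x),H(x))$ lie in finitely many real affine subspaces of dimension at most $d$, and that
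\begin{equation}\label{rank-sum}
\rank G_-(x)+\rank H_+(x)>N+\frac d2,\quad x\in X.
\end{equation}
Then $G_+\precsim H_+$.
\end{lem}

\begin{proof}
Call a constant matrix $W\in\Mat_N(\Comp)$ \emph{bad} if, for some $\xi\neq0$, the vector $(\xi,W\xi)$ belongs to
$$\Sigma:=\bigcup_{x\in X}\ker\big(G_-(x)\oplus H_+(x)\big)\subseteq\Comp^{2N}.$$
If $W$ is not bad, then $G_-+W^*H_+W$ is positive definite at each point of $X$, and so it is bounded below by some $\eps>0$. Multiplying by $G_+$ on both sides, one gets
$$\eps G_+^2\leq(WG_+)^*H_+(WG_+),$$
and hence $G_+\precsim H_+$. It therefore suffices to show that the bad matrices form a Lebesgue null set.

For a pair $z=(z',z'')$ of Hermitian matrices, put $T(z)=z'_-\oplus z''_+\in\Mat_{2N}(\Comp)$. The map $T$ is Lipschitz, since $h\mapsto h_+$ is the nearest-point projection onto the convex cone of positive matrices in the Hilbert--Schmidt norm. Fix one of the given affine subspaces $L$, and sets $I,J\subseteq\{1,\dots,2N\}$ of the same size $\rho>N+\frac d2$. On the open set of those $z\in L$ for which the submatrix $T_{I,J}(z)$ is invertible, every $\zeta\in\ker T(z)$ satisfies
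$$\zeta_J=-T_{I,J}(z)^{-1}\,T_{I,J^c}(z)\,\zeta_{J^c}.$$
This expresses $\zeta$ as a locally Lipschitz function of $(z,\zeta_{J^c})$, that is, of at most
$$d+2(2N-\rho)<2N$$
real variables. By \eqref{rank-sum}, the ranges of these functions, over the finitely many choices of $(L,I,J)$, cover $\Sigma$.

Now let $W$ be bad, with $\zeta=(\xi,W\xi)\in\Sigma$ and $\xi_j\neq0$. Its $j$-th column
$$We_j=\xi_j^{-1}\Big(W\xi-\sum_{i\neq j}\xi_iWe_i\Big)$$
is a smooth function of $\zeta$ and the other $N-1$ columns. So the bad matrices are covered by the ranges of finitely many locally Lipschitz functions of fewer than $2N+2N(N-1)=2N^2$ real variables. Such ranges are null in $\Mat_N(\Comp)\cong\mathbb R^{2N^2}$.
\end{proof}

In the next statement, the extra summand $1_k$ is the room that will later hold the complement of the towers.

\begin{prop}\label{local}
Let $p,q\in\Mat_n(A)$ be self-adjoint and finitely supported, with
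\begin{equation}\label{pq}
p\geq0,\qquad q\leq1,\qquad\text{and}\qquad\tau_\mu(q-p)>r,\quad\mu\in\Meas.
\end{equation}
Then there is $\theta\in(0,1)$ such that, for all sufficiently invariant $F$ and all integers $0\leq k\leq\theta\abs F$,
\begin{equation}\label{local-comp}
(p_F-1)_+\oplus1_k\precsim(q_F)_+\quad\text{over }\CX.
\end{equation}
\end{prop}

\begin{proof}
By compactness, there is $\theta\in(0,1)$ with $\tau_\mu(q-p)>r+4\theta$ for all $\mu$. Put $\delta=\theta/n$. Let $p$ and $q$ be supported in $K$, and choose a finite open cover $\mathcal U$ on whose members all the coefficients $p_\kappa,q_\kappa$ vary in norm by at most $\delta/\abs K$. In \eqref{entries}, each $\kappa\in K$ contributes at most one block to each row and each column. Therefore, for every $F$, the functions $p_F$ and $q_F$ vary in norm by at most $\delta$ on each member of $\mathcal U_F$.

If $F$ is sufficiently invariant, then the definition of mean dimension, Remark \ref{dyn-facts}(2), and \eqref{entries} give
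$$d:=D(\mathcal U_F)\leq2(r+\theta)\abs F\qquad\text{and}\qquad\Tr(q_F-p_F)>(r+4\theta)\abs F\quad\text{on }X.$$
Choose a finite open cover $(V_i)$ of order $d$ refining $\mathcal U_F$, a subordinate partition of unity $(\psi_i)$, and points $x_i\in V_i$. Define
$$P=\sum_i\psi_i\cdot(p_F(x_i)+\delta)\qquad\text{and}\qquad Q=\sum_i\psi_i\cdot(q_F(x_i)-\delta).$$
Then $0\leq p_F\leq P$ and $Q\leq q_F\leq1$. The matrices have size $n\abs F$, so at every point of $X$,
$$\Tr(Q-P)>(r+4\theta)\abs F-2\delta n\abs F=(r+2\theta)\abs F\geq\frac d2+k.$$

Put $G=(P-1)\oplus1_k$ and $H=Q\oplus0_k$, which have size $N=n\abs F+k$. At most $d+1$ of the $\psi_i$ are non-zero at any point, so $(G,H)$ takes its values in finitely many affine subspaces of dimension at most $d$. A Hermitian matrix $h\leq1$ satisfies $\rank h_+\geq\Tr h$, and therefore
$$\rank G_-+\rank H_+\geq\Tr(1-P)+\Tr Q=n\abs F+\Tr(Q-P)>N+\frac d2.$$
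By Lemma \ref{generic} and Lemma \ref{Cuntz}(4), one has $(p_F-1)_+\oplus1_k\precsim G_+\precsim H_+\precsim(q_F)_+$.
\end{proof}

\section{Rokhlin towers, comparison radius, and mean topological dimension}\label{sec-towers}

Let us now place one copy of \eqref{local-comp} on each tower.

\begin{prop}\label{global}
Assume that $\Gamma$ is infinite and that $(X,\Gamma)$ has the (URP) and (COS). If $p,q\in\Mat_n(A)$ are self-adjoint, finitely supported, and satisfy \eqref{pq}, then $(p-1)_+\precsim q_+$.
\end{prop}

\begin{proof}
Let $p$ and $q$ be supported in $K$. Take $\theta$ from Proposition \ref{local} and $(\lambda,m)$ from the (COS), and put $\eta=\theta/(2mn)$.

\medskip
\noindent\emph{The towers.} By the (URP) and Remark \ref{dyn-facts}(1) and (3), there are towers $(B_s,\Gamma_s)$ such that each $F_s:=\mathrm{int}_K(\Gamma_s)$ is invariant enough for Proposition \ref{local}, $\eta\abs{F_s}\geq1$, and the set $Y:=\bigsqcup_sB_sF_s$ satisfies
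\begin{equation}\label{large-Y}
\mu(X\setminus Y)<\lambda\eta\,\mu(Y),\quad\mu\in\Meas.
\end{equation}
Indeed, $\mu(Y)\geq\min_s(\abs{F_s}/\abs{\Gamma_s})\cdot\mu(\bigsqcup_sB_s\Gamma_s)$, and both factors can be made as close to $1$ as desired, uniformly in $\mu$.

The levels are disjoint compact sets. So there are continuous functions $\phi_s:X\to[0,1]$, equal to $1$ on $B_s$, such that all the translates $\phi_{s,\gamma}:=u_\gamma^*\phi_su_\gamma$, $\gamma\in\Gamma_s$, are mutually orthogonal. Put $v_{s,\gamma}=u_\gamma^*\phi_s^{1/2}$ for $\gamma\in\Gamma_s$. Then
$$v_{s,\gamma}v_{s,\gamma}^*=\phi_{s,\gamma}\qquad\text{and}\qquad v_{s,\gamma}^*v_{s',\gamma'}=\delta_{s,s'}\delta_{\gamma,\gamma'}\phi_s.$$
Let $v$ be the block row with entries $v_{s,\gamma}\otimes1_n$, taken over all $s$ and all $\gamma\in F_s$. Then
$$vv^*=g\otimes1_n,\quad\text{where}\quad g:=\sum_s\sum_{\gamma\in F_s}\phi_{s,\gamma}.$$
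Note that $0\leq g\leq1$, and $g=1$ on $Y$.

Let $c\in\Mat_n(A)$ be supported in $K$. For $\gamma\in F_s$ and $\kappa\in K$, one has $\gamma\kappa\in\Gamma_s$ and $v_{s,\gamma}^*c_\kappa u_\kappa=c_\kappa(\cdot\,\gamma)v_{s,\gamma\kappa}^*$. Hence $v_{s,\gamma}^*cv_{s',\gamma'}=\delta_{s,s'}\phi_s\,c_{\gamma^{-1}\gamma'}(\cdot\,\gamma)$. In view of \eqref{entries}, this says that
\begin{equation}\label{exact}
v^*cv=\bigoplus_s\phi_s\,c_{F_s}.
\end{equation}

\medskip
\noindent\emph{The leftover.} Pick $F_s'\subseteq F_s$ with $\eta\abs{F_s}\leq\abs{F_s'}\leq2\eta\abs{F_s}$, and put
$$k_s=mn\abs{F'_s}\leq\theta\abs{F_s}\qquad\text{and}\qquad g'=\sum_s\sum_{\gamma\in F_s'}\phi_{s,\gamma}.$$
By \eqref{large-Y}, every $\mu\in\Meas$ satisfies
$$\mu(\{1-g>0\})<\lambda\eta\,\mu(Y)\leq\lambda\sum_s\abs{F_s'}\mu(B_s)\leq\lambda\mu(\{g'>0\}).$$
So the (COS) gives $1-g\precsim g'\otimes1_m$. Each $\phi_{s,\gamma}$ is unitarily equivalent to $\phi_s$, and hence, by Lemma \ref{Cuntz}(2),
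\begin{equation}\label{leftover}
1-vv^*\precsim g'\otimes1_{mn}\precsim\bigoplus_s\phi_s1_{k_s}.
\end{equation}

\medskip
\noindent\emph{The comparison.} Since
$$p-1\leq(p^{\frac12}vv^*p^{\frac12}-1)_++p^{\frac12}(1-vv^*)p^{\frac12},$$
parts (4), (2), and (5) of Lemma \ref{Cuntz}, the last one applied to $p^{\frac12}v$, give
\begin{equation}\label{split}
(p-1)_+\precsim(v^*pv-1)_+\oplus(1-vv^*).
\end{equation}
By \eqref{exact}, $v^*pv-1\leq\bigoplus_s\phi_s(p_{F_s}-1)$. Moreover, a sub-equivalence over $\CX$ remains valid when both sides are multiplied by the positive central function $\phi_s$. Using Lemma \ref{Cuntz}(4) in the first and last steps, one obtains
\begin{align*}
(p-1)_+&\precsim\bigoplus_s\phi_s\big((p_{F_s}-1)_+\oplus1_{k_s}\big)&&\text{(by \eqref{split} and \eqref{leftover})}\\
&\precsim\bigoplus_s\phi_s\,(q_{F_s})_+&&\text{(by \eqref{local-comp})}\\
&=(v^*qv)_+&&\text{(by \eqref{exact})}\\
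&\precsim q_+.&&\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{main-thm}
Let $(X,\Gamma)$ have the (URP) and (COS). Assume that the action is free and minimal, or that $\Gamma$ is infinite. If $a,b\in\Mat_n(\CX\rtimes\Gamma)$ are positive and
$$\mathrm d_\mu(a)+\frac12\mdim(X,\Gamma)<\mathrm d_\mu(b),\quad\mu\in\Meas,$$
then $a\precsim b$. In particular,
$$\rc(\CX\rtimes\Gamma)\leq\frac12\mdim(X,\Gamma).$$
\end{thm}

\begin{proof}
If $\Gamma$ is finite and the action is free and minimal, then $A\cong\Mat_{\abs\Gamma}(\Comp)$, where Cuntz comparison is comparison of ranks. So assume that $\Gamma$ is infinite.

For $t>0$, put $f_t(y)=\min\{y/t,1\}$. Fix $\eps>0$. For every $\mu$, one has $\tau_\mu(f_\eps(a))\leq\mathrm d_\mu(a)$, while $\tau_\mu(f_\delta(b))$ increases to $\mathrm d_\mu(b)$ as $\delta$ decreases to $0$. Thus the open sets
$$\{\mu\in\Meas:\ \tau_\mu(f_\delta(b)-f_\eps(a))>r+5n\delta\}$$
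increase to $\Meas$ as $\delta$ decreases to $0$. By compactness, one may fix $\delta>0$ for which this set is all of $\Meas$.

Choose self-adjoint finitely supported elements $p$ and $q$ within distance $\delta$ of $f_\eps(a)+2\delta$ and $f_\delta(b)-\delta$, respectively. Then
$$f_\eps(a)+\delta\leq p\leq f_\eps(a)+3\delta\qquad\text{and}\qquad f_\delta(b)-2\delta\leq q\leq f_\delta(b).$$
Since $\tau_\mu(1_n)=n$, the pair $(p,q)$ satisfies \eqref{pq}. The function $f_\eps+\delta-1$ is strictly positive on $[\eps,\infty)$. So Lemma \ref{Cuntz}(3) and (4), together with Proposition \ref{global}, give
$$(a-\eps)_+\precsim(f_\eps(a)+\delta-1)_+\precsim(p-1)_+\precsim q_+\precsim f_\delta(b)\precsim b.$$
This holds for every $\eps>0$, and hence $a\precsim b$ by Lemma \ref{Cuntz}(1).
\end{proof}

\begin{rem}
Only the traces $\tau_\mu$ occur in the hypothesis. So \eqref{main-ineq} also holds when the comparison radius is defined by quasitraces, as in \cite{Toms-RC}, without an appeal to \cite{Haagerup}.
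\end{rem}

\begin{rem}
Verifying the (URP) and (COS) for particular systems is a separate problem, which is not revisited here. It is done in \cite{Niu} for free minimal $\Int$-actions and for extensions of free Cantor actions of groups of subexponential growth, and in \cite{Niu-Zd} for free minimal $\Int^d$-actions.
\end{rem}

\end{document}
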